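\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Dense infinite $B_h$ sequences of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}

\usepackage{hyperref}

\begin{document}

\begin{abstract}
Let $h\ge3$ be odd. We prove the conjecture that an infinite $B_h$ sequence satisfies $\liminf \B(x)/x^{1/h}=0$, except possibly for sequences in which almost every gap is much shorter than average. We also show that the conjecture becomes false if an arbitrarily small proportion of the sums $\pm a_1\pm\cdots\pm a_h$ may be repeated. When $O(\log n)$ repetitions are allowed, the largest order of growth attainable for all large $x$ is
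$$x^{1/h}\ \text{ for even } h,\qquad (x\log x)^{1/h}\ \text{ for odd } h.$$
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $h\ge2$. A set $\B=\{b_1<b_2<\cdots\}$ of positive integers is a $B_h$ sequence if a sum of $h$ of its elements determines the summands up to order. Write $\B(x)$ for the number of elements not exceeding $x$. Counting the sums of these elements gives $\B(x)^h/h!\le hx$, and hence
\begin{equation}\label{eq:trivial}
\B(x)\le hx^{1/h}.
\end{equation}
For finite sets this is the right order of magnitude \cite{BC}. The central question for infinite sequences is how close to it one can stay for all $x$.

Erd\H os conjectured that $\B(x)\gg x^{1/h-\epsilon}$ is attainable. The exponent $\sqrt{(h-1)^2+1}-(h-1)$ was reached by Ruzsa \cite{R} for $h=2$, by Cilleruelo and Tesoro \cite{CT} for $h=3,4$, and by Cilleruelo \cite{Ci} for all $h$. In the other direction one expects, as recalled in \cite{CT}, that every $B_h$ sequence satisfies
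\begin{equation}\label{eq:conj}
\liminf_{x\to\infty}\frac{\B(x)}{x^{1/h}}=0.
\end{equation}
For even $h$ more is known. Erd\H os (see \cite[Ch.~II]{HR}) for $h=2$, Nash \cite{N} for $h=4$ and Chen \cite{Ch} in general proved that
\begin{equation}\label{eq:even}
\liminf_{x\to\infty}\frac{\B(x)}{(x/\log x)^{1/h}}<\infty,
\end{equation}
and O'Bryant \cite{O} has recently given explicit constants. For odd $h$ the statement \eqref{eq:conj} is open. The case $h=3$ is a conjecture of Erd\H os \cite[Problem 41]{Bl}, towards which Helm \cite{H} showed that no $B_3$ sequence has $\B(x)\sim cx^{1/3}$ with $c>0$.

Our first result says that a counterexample to \eqref{eq:conj} must be concentrated on a very small part of almost every dyadic interval.

\begin{thm}\label{thm:one}
Let $h\ge3$ be odd and let $\B$ be a $B_h$ sequence with $\B(x)\gg x^{1/h}$.
\begin{enumerate}
\item[i)] For every $\delta>0$ there is an integer $L$ with the following property. For all $m$ outside a set of upper density at most $\delta$, all but $\delta2^{m/h}$ elements of $\B\cap(2^{m-1},2^m]$ can be covered by at most $\delta L$ intervals of length $2^m/L$.
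\item[ii)] For every $\epsilon>0$ the set $\{n:\ b_{n+1}-b_n\ge\epsilon n^{h-1}\}$ has logarithmic density zero.
\end{enumerate}
\end{thm}

So \eqref{eq:conj} holds whenever a positive proportion of the gaps are $\gg n^{h-1}$. Part i) also excludes $\B(x)\sim cx^{1/h}$ for every odd $h$. Indeed, in that case the $\delta L$ intervals would contain only $O(\delta2^{m/h})$ elements of $\B\cap(2^{m-1},2^m]$ for large $m$.

To discuss the remaining case we need some notation. A \emph{signed sum} is a function $\alpha:\N\to\Z$ with $\sum_a|\alpha(a)|=h$. Its \emph{value} is $\sigma(\alpha)=\sum_a\alpha(a)a$ and its \emph{type} is the sum of its positive coefficients. For $\A\subset\N$ and $0\le j\le h$, let $r_j(n)$ be the number of signed sums of type $j$ and value $n$ supported in $\A$. Thus $r_j(n)$ counts the solutions of
$$n=a_1+\cdots+a_j-a_{j+1}-\cdots-a_h$$
up to order, where no element may appear with both signs. Moving the negative terms across an equality shows that $\A$ is a $B_h$ sequence if and only if $r_j(n)\le1$ for all $j$ and $n$. We put $\Log n=\log(16+|n|)$.

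The proof of \eqref{eq:even} uses only an average of $r_{h/2}$. T\'afula \cite[Theorem 1.1]{T} makes this explicit: for even $h$,
\begin{equation}\label{eq:average}
\A(x)\gg x^{1/h}\quad\Longrightarrow\quad\sum_{|n|\le x}r_{h/2}(n)\gg x\log x.
\end{equation}
One might expect parity to be a defect of the proof. We show that it is not.

\begin{thm}\label{thm:two}
Let $h\ge3$ be odd and $0<\epsilon<1$. There is a sequence $\A$ with $\A(x)\asymp x^{1/h}$ such that, for every $0\le j\le h$,
\begin{enumerate}
\item[i)] $r_j(n)\ll\Log n/\log\Log n$ for all $n\in\Z$;
\item[ii)] $\sum_{|n|\le x}r_j(n)^k\ll_k x$ for every integer $k\ge1$;
\item[iii)] for all large $x$,
$$\#\{|n|\le x:\ r_j(n)=1\}\ge(1-\epsilon)\sum_{|n|\le x}r_j(n).$$
\end{enumerate}
\end{thm}

Property iii) with $\epsilon=0$ would say that $\A$ is a $B_h$ sequence. For even $h$, each of the three properties contradicts \eqref{eq:average}.

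With logarithmic multiplicity we can find the optimal order of growth for every $h$.

\begin{thm}\label{thm:three}
Let $h\ge2$ and $\beta\ge1$. Put $\gamma=\beta-1$ if $h$ is even and $\gamma=\beta$ if $h$ is odd. Every sequence $\A$ with $r_j(n)\ll\Log^\beta n$ for all $j$ satisfies
$$\liminf_{x\to\infty}\frac{\A(x)}{(x\log^\gamma x)^{1/h}}<\infty,$$
and there is such a sequence for which this lower limit is positive.
\end{thm}

In this range, then, the logarithm in \eqref{eq:even} is exactly right for even $h$ and is absent for odd $h$.

Theorem \ref{thm:one} combines the counting argument of Erd\H os with a pigeonhole over ranges of frequencies, a device familiar from Bourgain \cite{Bo}. The sequences of odd order in Theorems \ref{thm:two} and \ref{thm:three} are drawn at random from Cantor sets in which a combination of $h$ elements with signs $\pm1$ cannot be small. We perturb the digits to make the $h$-fold convolutions bounded. Perturbing digits to obtain Fourier decay is an idea of Salem \cite{Sa}, and Shmerkin \cite{Sh} used a different random Cantor set to combine Fourier decay with the absence of arithmetic progressions. The passage to a sequence follows Erd\H os and Tetali \cite{ET}.

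We do not settle \eqref{eq:conj}, and we do not improve the exponents quoted above. The sequences we construct are not claimed to be $B_h$ sequences. What they show is that a proof of \eqref{eq:conj} for odd $h$ must use more than the properties in Theorem \ref{thm:two}.

\section{Signed sums near the origin}

Write $e(t)=e^{2\pi it}$. For $Y>0$ we use the Fej\'er kernel
$$\phi_Y(y)=\int_\R(1-Y|\xi|)_+\,e(y\xi)\ud\xi=\frac1Y\left(\frac{\sin(\pi y/Y)}{\pi y/Y}\right)^2.$$
It satisfies $0\le\phi_Y(y)\le\min(1/Y,Y/y^2)$, and Poisson summation gives $\sum_{n\in\Z}\phi_Y(n)=1$ for $Y\ge1$. For a finite nonempty set $S\subset\N$ let
$$f_S(\xi)=\frac1{|S|}\sum_{s\in S}e(s\xi).$$

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[i)] If $S\subset[1,X]$, then $\operatorname{Re}f_S(\xi)\ge1/2$ for $|\xi|\le1/(6X)$.
\item[ii)] If every interval of length $Y$ contains at most $\theta|S|$ elements of $S$, then
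$\int_{|\xi|\le1/Y}|f_S(\xi)|^2\ud\xi\le C_1\theta/Y$, where $C_1$ is absolute.
\item[iii)] For every $\A\subset\N$, $0\le j\le h$ and $X,Y\ge1$,
$$\sum_{a_1,\dots,a_h\in\A\cap[1,X]}\phi_Y\Big(\sum_{i\le j}a_i-\sum_{i>j}a_i\Big)\le h!\sum_nr_j(n)\phi_Y(n)+\frac{h^2\A(X)^{h-1}}Y.$$
\end{enumerate}
\end{lem}

\begin{proof}
i) In this range $|2\pi s\xi|\le\pi/3$ for all $s\in S$.

ii) The integral is at most $2|S|^{-2}\sum_{s,s'}\phi_{Y/2}(s-s')$. For fixed $s$ and an integer $v\ge0$, at most $2\theta|S|$ elements $s'$ satisfy $vY\le|s-s'|<(v+1)Y$. For each of them $\phi_{Y/2}(s-s')\ll Y^{-1}(1+v)^{-2}$.

iii) A tuple with distinct entries defines a signed sum, and each signed sum arises at most $h!$ times. There are at most $h^2\A(X)^{h-1}$ other tuples.
\end{proof}

As a first application we give the upper bound for even $h$. This is the classical argument, in the form used in \cite{T}.

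\begin{thm}\label{thm:evenbound}
Let $h$ be even, $\beta\ge0$ and $r_{h/2}(n)\ll\Log^\beta n$. Then
$$\liminf_{x\to\infty}\A(x)/(x\log^{\beta-1}x)^{1/h}<\infty.$$
\end{thm}

\begin{proof}
Suppose that $\A(x)^h\ge Kx\log^{\beta-1}x$ for all large $x$, where $K\ge1$. Write $\A=\{a_1<a_2<\cdots\}$, $S_i=\{a_n:2^i<n\le2^{i+1}\}$ and $x_i=\max S_i$. For large $i$ we have $\log x_i\asymp i$ and $2^{ih}/x_i\gg Ki^{\beta-1}$.

Let $Y=2^u$ with $u$ large. By Lemma \ref{lem:basic} i), the contribution of $S_i^h$ to the sum in Lemma \ref{lem:basic} iii), with $j=h/2$, is
$$2^{ih}\int(1-Y|\xi|)_+|f_{S_i}(\xi)|^h\ud\xi\gg2^{ih}\min(1/Y,1/x_i).$$
This is $\gg Ku^{\beta-1}$ when $u/(h-\frac12)\le i\le u/(h-1)$. Take $X=x_i$ for the largest such $i$, so that $\A(X)^{h-1}\ll Y$. Summing over $i$ we get
$$Ku^\beta\ll1+\sum_n\phi_Y(n)\Log^\beta n\ll u^\beta,$$
with constants independent of $K$. Hence $K$ is bounded.
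\end{proof}

\section{Proof of Theorem \ref{thm:one}}

For odd $h$ the integrand above acquires a factor that is not positive. We take the corresponding summand to be much smaller than the others, so that this factor oscillates only at frequencies where the rest of the integrand has little mass.

\subsection{The parameters}
Choose $c>0$ with $\B(x)\ge cx^{1/h}$ for large $x$. Given $0<\delta<1$, fix positive integers $I$ and $H$ with
\begin{equation}\label{eq:IH}
(9/8)^I\,2^{-h-1}>\frac{2hC_1}{\delta^2},\qquad H\ge\frac{2^{h+5}h!}{c\,\delta^h},
\end{equation}
and set
$$t_0=0,\qquad t_{i+1}=t_i+H2^{t_i},\qquad L=2^{t_I}.$$

Divide $(0,2^m]$ into $L$ equal half-open intervals. Call one of them \emph{heavy} if it contains more than $h2^{m/h}/(\delta L)$ elements of $\B$. By \eqref{eq:trivial} at most $\delta L$ intervals are heavy. Let $S_m$ consist of the elements of $\B\cap(2^{m-1},2^m]$ that lie in no heavy interval. We say that $m$ is \emph{bad} if $|S_m|>\delta2^{m/h}$. Part i) will follow if the bad $m$ have upper density at most $\delta$.

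\subsection{The contribution of a bad scale}
Write $h=2l+1$ and define
$$N(u,m)=\sum_{b\in\B\cap[1,2^m]}\ \sum_{s_1,\dots,s_{2l}\in S_m}\phi_{2^u}(b+s_1+\cdots+s_l-s_{l+1}-\cdots-s_{2l}).$$

\begin{lem}\label{lem:bad}
If $m$ is bad and sufficiently large, then $\sum_{m-t_I\le u<m}N(u,m)\ge h!/\delta$.
\end{lem}

\begin{proof}
Put $f=f_{S_m}$ and consider the nondecreasing function
$$E(t)=2^m\int_{|\xi|\le2^{t-m}}|f(\xi)|^{2l}\ud\xi.$$
Lemma \ref{lem:basic} i) gives $E(0)\ge2^{-h-1}$. An interval of length $2^m/L$ contains at most $2h2^{m/h}/(\delta L)\le2h|S_m|/(\delta^2L)$ elements of $S_m$. Since $|f|^{2l}\le|f|^2$, Lemma \ref{lem:basic} ii) gives $E(t_I)\le2hC_1/\delta^2$. By \eqref{eq:IH} there is therefore an index $i<I$ with
$$E(t_{i+1})\le\tfrac98E(t_i).$$

Let $k=m-t_i-3$ and $g=f_{\B\cap[1,2^k]}$, and take any integer $u$ with $m-t_{i+1}\le u<m-t_i$. Keeping only the terms with $b\le2^k$ we get
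$$N(u,m)\ge\B(2^k)|S_m|^{2l}\int(1-2^u|\xi|)_+|f(\xi)|^{2l}\operatorname{Re}g(\xi)\ud\xi.$$
For $|\xi|\le2^{t_i-m}$ both $1-2^u|\xi|$ and $\operatorname{Re}g(\xi)$ are at least $1/2$. For $|\xi|>2^{t_{i+1}-m}$ the integrand vanishes. So the integral is at least
$$2^{-m}\Big(\tfrac14E(t_i)-\big(E(t_{i+1})-E(t_i)\big)\Big)\ge2^{-m-3}E(t_i)\ge2^{-m-h-4}.$$
For large $m$ it follows that
$$N(u,m)\ge c2^{k/h}\,(\delta2^{m/h})^{h-1}\,2^{-m-h-4}\ge c\,\delta^{h-1}2^{-h-5}2^{-t_i}.$$
There are $H2^{t_i}$ such values of $u$, and \eqref{eq:IH} completes the proof.
\end{proof}

\subsection{End of the proof}
The sets $S_m$ are pairwise disjoint. Apply Lemma \ref{lem:basic} iii) with $j=l+1$, $Y=2^u$ and $X=2^uL$. Since $r_j\le1$, for every integer $u\ge0$ we get
$$\sum_{u<m\le u+t_I}N(u,m)\le h!+O(L2^{-u/h}).$$
Summing over $0\le u<K$ and using Lemma \ref{lem:bad}, we find that at most $\delta K+O(1)$ integers $m\le K$ are bad. This proves i).

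For ii) we may assume $\epsilon\le1$. Let $G_m$ be the set of $n$ with $b_n\in(2^{m-1},2^m]$ and $b_{n+1}-b_n\ge\epsilon n^{h-1}$. As $b_n\asymp n^h$, these indices satisfy $n\asymp2^{m/h}$, and the corresponding $b_n$ are $\gg\epsilon2^{m-m/h}$ apart. If $m$ is large and not bad, then
$$|G_m|\le\delta2^{m/h}+\delta L\Big(1+O\Big(\frac{2^{m/h}}{\epsilon L}\Big)\Big),$$
so $\sum_{n\in G_m}1/n\ll\delta/\epsilon$. For bad $m$ this sum is $O(1)$. Hence $\bigcup_mG_m$ has upper logarithmic density $O(\delta/\epsilon)$, with a constant independent of $\delta$. Letting $\delta\to0$ gives ii). \qed

\begin{rem}
We used the $B_h$ property only through $\B(x)\ll x^{1/h}$ and $\sum_{|n|\le x}r_{l+1}(n)\ll x$. So the conclusions of Theorem \ref{thm:one} also hold for every sequence as in Theorem \ref{thm:two}, and some clustering in the next construction is unavoidable.
\end{rem}

\section{Proof of Theorems \ref{thm:two} and \ref{thm:three}}

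From now on we put
$$p=h-\tfrac12,\qquad \tau=\frac1{2h-1}=1-\frac{h-1}p.$$

\subsection{The construction}\label{sec:construction}
In this subsection $h=2l+1$. Fix a prime $M$, large in terms of $h$, and a $B_l$ set $\{c_1,\dots,c_M\}\subset[1,M^l]$. Such a set exists by the theorem of Bose and Chowla \cite{BC} if $l\ge2$, and for $l=1$ we take $c_u=u$. Let
$$Q=2hM^l,\qquad R=32hQ.$$
Our base will be $R$, and our digits will be the real numbers
$$d_u=Q+c_u+\theta_u\qquad(1\le u\le M),$$
where $\theta=(\theta_1,\dots,\theta_M)\in[0,\frac1{2h}]^M$ is still to be chosen. Note that $Q\le d_u\le2Q$.

For $k\ge1$ let $T_k=\lceil\sqrt k\,\rceil$, and let $\mu_k$ be the distribution of
$$X=\sum_{k-T_k<i\le k}D_iR^i+UR^{k-T_k}.$$
Here the $D_i$ are uniform on $\{d_1,\dots,d_M\}$, $U$ is uniform on $[0,1]$, and all are independent. The measure $\mu_k$ is supported in $[QR^k,4QR^k]\subset[R^k,R^{k+1})$ and has a density bounded by $R^{T_k-k}$.

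The next lemma is the only place where the parity of $h$ is essential.

\begin{lem}\label{lem:avoid}
Let $k_1,\dots,k_h$ be positive integers with maximum $m$ and minimum $m-t$, where $t<\sqrt m/2$. If $X_j$ has distribution $\mu_{k_j}$, then for any choice of signs
$$R^{m-t-1}\le|\pm X_1\pm\cdots\pm X_h|\le R^{m+1}.$$
\end{lem}

\begin{proof}
The upper bound follows from $4hQ\le R$. For the lower bound we first claim that every nonzero $z\in\Z^M$ with $\sum|z_u|\le h$ satisfies
\begin{equation}\label{eq:digits}
\Big|\sum_uz_ud_u\Big|\ge\frac12.
\end{equation}
As $|\sum z_u\theta_u|\le1/2$, it suffices to show that the integer $\sum z_u(Q+c_u)$ is not zero. If $\sum z_u\ne0$, this holds because $Q>hM^l$. If $\sum z_u=0$, then $\sum|z_u|$ is even, hence at most $2l$, and it holds by the $B_l$ property.

Put $k=m-t$. Then $k>m/2$, so $T_{k_j}\ge\sqrt k>t$ and $k_j-T_{k_j}<k$ for every $j$. Collect the terms of $\pm X_1\pm\cdots\pm X_h$ according to the powers of $R$. For each $i\ge k$ the coefficient of $R^i$ is $\sum_uz_u^{(i)}d_u$, where $z_u^{(i)}$ is the signed number of summands with digit $d_u$ in position $i$. All $h$ summands have a digit in position $k$. Hence $\sum_uz_u^{(k)}$ is odd and $z^{(k)}\ne0$. If $i\ge k$ is the largest position with $z^{(i)}\ne0$, then \eqref{eq:digits} gives
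$$|\pm X_1\pm\cdots\pm X_h|\ge\frac{R^i}2-\frac{2hQR^i}{R-1}\ge\frac{R^i}4\ge R^{k-1}.\qedhere$$
\end{proof}

There are about $R^{1/l}$ digits, and $1/l>2/p$. This leaves enough room for the following estimate, which we prove in \S\ref{sec:fourier}.

\begin{lem}\label{lem:fourier}
If $M$ is large enough, there is a choice of $\theta$ such that, for all $k\ge1$,
$$\int_\R|\widehat{\mu_k}(\xi)|^p\ud\xi\ll R^{-k}.$$
\end{lem}

Fix such $M$ and $\theta$. For $\beta\ge0$ we define
$$\nu=\sum_{k\ge1}(k^\beta R^k)^{1/h}\mu_k,\qquad w_\beta(a)=\nu\big([a,a+1)\big)\quad(a\in\N).$$
The support and density of $\mu_k$ show that, for large $x$ and all $a$,
\begin{equation}\label{eq:size}
\sum_{a\le x}w_\beta(a)\asymp(x\log^\beta x)^{1/h},\qquad w_\beta(a)\ll a^{1/p-1}.
\end{equation}

\begin{prop}\label{prop:weights}
For every choice of signs and every $n\in\Z$,
$$\sum_{\pm a_1\pm\cdots\pm a_h=n}w_\beta(a_1)\cdots w_\beta(a_h)\ll\Log^\beta n.$$
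\end{prop}

\begin{proof}
Let $\mathbf k=(k_1,\dots,k_h)$ have maximum $m$ and minimum $m-t$, and let $X_j$ be independent with distributions $\mu_{k_j}$. Since $|\widehat{\mu_k}|\le1$, Lemma \ref{lem:fourier} gives $\|\widehat{\mu_k}\|_q\ll R^{-k/q}$ for every $q\ge p$.

Put $\rho=1/p-1/h$, so that $0<\rho<1/h$. We apply H\"older's inequality with reciprocal exponent $1/h+\rho$ at an index where $k_j=m$, with $1/h-\rho$ at another index where $k_j=m-t$, and with $1/h$ at the rest. This gives
$$\int_\R\prod_j|\widehat{\mu_{k_j}}(\xi)|\ud\xi\ll R^{-\rho t}\prod_jR^{-k_j/h}.$$
So $\pm X_1\pm\cdots\pm X_h$ has a continuous density $F_{\mathbf k}$, and
$$F_{\mathbf k}(y)\prod_j(k_j^\beta R^{k_j})^{1/h}\ll m^\beta R^{-\rho t}.$$

Let $F(y)$ be the sum of the left side over all $\mathbf k$. By Lemma \ref{lem:avoid}, $F_{\mathbf k}(y)\ne0$ implies
$$m\le4t^2\qquad\text{or}\qquad R^{m-t-1}\le|y|\le R^{m+1}.$$
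For given $y$ and $t$ this leaves $O((t+1)^2)$ values of $m$, all of them $O((t+1)^2\Log y)$. At most $(t+1)^h$ tuples $\mathbf k$ correspond to each pair $(m,t)$. Therefore
$$F(y)\ll\Log^\beta y\,\sum_{t\ge0}(t+1)^{h+2+2\beta}R^{-\rho t}\ll\Log^\beta y.$$
The sum in the statement is at most $\int_{n-h}^{n+h}F(y)\ud y$.
\end{proof}

\subsection{Random sequences}
Now let $h\ge2$ be arbitrary, and let $w:\N\to[0,1]$ satisfy $w(a)\ll a^{1/p-1}$. We put each $a$ in $\A$ independently with probability $w(a)$. For a finitely supported $\alpha:\N\to\Z$ write $w(\alpha)=\prod_{a\in\supp\alpha}w(a)$. This is the probability that $\alpha$ is supported in $\A$.

\begin{lem}\label{lem:lower}
Let $0\le s\le h-1$ and let $z_1,\dots,z_s$ be fixed nonzero integers. Then
$$\sum_{z_1a_1+\cdots+z_sa_s=n}w(a_1)\cdots w(a_s)\ll(1+|n|)^{-\tau}.$$
In particular, the total over $n$ in any interval of length $x\ge1$ is $O(x^{1-\tau})$.
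\end{lem}

\begin{proof}
The case $s=0$ is trivial. Otherwise consider the solutions with largest entry in $(2^{m-1},2^m]$. They exist only if $2^m\gg1+|n|$. The largest entry is determined by its position and the other entries, so these solutions contribute
$$\ll2^{m(1/p-1)}\,2^{m(s-1)/p}\le2^{-m\tau}.$$
Summing over $m$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:tail}
Let $\mathcal F$ be a family of signed sums. Let $r(n)$ be the number of its members that have value $n$ and are supported in $\A$.
\begin{enumerate}
\item[i)] If $\E r(n)\ll1$, then almost surely $r(n)\ll\Log n/\log\Log n$.
\item[ii)] If $\E r(n)\ll\Log^\beta n$ with $\beta\ge1$, then almost surely $r(n)\ll\Log^\beta n$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the disjointness bound of \cite{ET}. Suppose that the expected number of members of a family that are supported in $\A$ is $\Lambda$. By independence and the union bound, the probability that $D$ of those members have pairwise disjoint supports is at most $\Lambda^D/D!$.

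For $s\le h-1$ let $q_s(n)$ count the functions $\alpha$ with $\sum|\alpha(a)|\le h$ and value $n$ that are supported on exactly $s$ elements of $\A$. We show by induction that $q_s$ is almost surely bounded, the case $s=0$ being trivial. By Lemma \ref{lem:lower}, $\E q_s(n)\ll(1+|n|)^{-\tau}$, so every $q_s(n)$ is almost surely finite. Take $D=2/\tau=4h-2$. By the Borel--Cantelli lemma, for all but finitely many $n$ a maximal collection of such $\alpha$ with disjoint supports has fewer than $D$ members. The support of every $\alpha$ counted by $q_s(n)$ meets the union of these supports. Removing a common element, together with its coefficient, gives $q_s(n)\le2h\cdot sD\sup q_{s-1}$. This completes the induction.

Let $D(n)$ be the largest number of signed sums counted by $r(n)$ that have pairwise disjoint supports. The same removal argument shows that almost surely $r(n)\ll D(n)$. Also
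$$\mathbb P\big(D(n)\ge D\big)\le\big(3\,\E r(n)/D\big)^D.$$
Take $D=\lceil C\Log n/\log\Log n\rceil$ in case i) and $D=\lceil C\Log^\beta n\rceil$ in case ii). For large $C$ these probabilities are summable over $n$. Since every $r(n)$ is almost surely finite, the lemma follows.
\end{proof}

In all our applications $\E\A(x)\gg x^{1/h}$. The variance of $\A(x)$ is at most its mean, so Chebyshev's inequality and the Borel--Cantelli lemma give, almost surely,
\begin{equation}\label{eq:count}
\A(2^m)\sim\sum_{a\le2^m}w(a).
\end{equation}

\subsection{End of the proof of Theorem \ref{thm:three}}
For even $h$ the upper bound is Theorem \ref{thm:evenbound}. For odd $h$ it follows from
$$\binom{\A(x)}h\le\sum_{n\le hx}r_h(n)\ll x\log^\beta x.$$

For the example with odd $h$, take $w=\lambda w_\beta$, where $\lambda>0$ is so small that $w\le1$. Proposition \ref{prop:weights} bounds the expected number of signed sums with $h$ distinct elements, and Lemma \ref{lem:lower} bounds that of the others. Thus
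\begin{equation}\label{eq:mean}
\E r_j(n)\le C_2\lambda^h\Log^\beta n+O\big((1+|n|)^{-\tau}\big),
\end{equation}
with $C_2$ independent of $\lambda$. This holds for every $\beta\ge0$. For $\beta\ge1$, Lemma \ref{lem:tail} ii), \eqref{eq:size} and \eqref{eq:count} show that $\A$ almost surely has the required properties.

For even $h$ a plain random sequence suffices after a deletion (compare \cite{AK} for $h=2$). Take $w(a)=\lambda a^{1/h-1}(\Log a)^{(\beta-1)/h}$ with $\lambda$ small. As in Lemma \ref{lem:lower}, the expected number of signed sums in $\A$ with a given value and with largest element in $(2^{m-1},2^m]$ is $O((m+1)^{\beta-1})$.

Call $\alpha$ \emph{long} if $\max\supp\alpha>(2+|\sigma(\alpha)|)^{2h}$. Delete from $\A$ the largest element of every long signed sum that it supports. The expected number of deleted elements up to $2^m$ is $O(2^{m/(2h)}m^{\beta-1})$. By Markov's inequality and the Borel--Cantelli lemma, this number is almost surely $o(2^{m/h})$. So by \eqref{eq:count} the remaining sequence has counting function $\gg(x\log^{\beta-1}x)^{1/h}$.

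The remaining sequence supports no long signed sum. The expected number of signed sums in $\A$ that have value $n$ and are not long is $O(\Log^\beta n)$. Lemma \ref{lem:tail} ii), applied to that family, finishes the proof. \qed

\subsection{End of the proof of Theorem \ref{thm:two}}
Take $w=\lambda w_0$ with $\lambda$ small. Almost surely $\A(x)\asymp\lambda x^{1/h}$ for large $x$, with constants independent of $\lambda$. Property i) follows from \eqref{eq:mean} with $\beta=0$ and Lemma \ref{lem:tail} i). For the other two properties, fix $j$ and let
$$Y_k(x)=\sum_{|n|\le x}r_j(n)^k.$$

\begin{lem}\label{lem:variance}
For each $k\ge1$ we have $\E Y_k(x)\ll_kx$ and $\operatorname{Var}Y_k(x)\ll_kx^{2-\tau}$.
\end{lem}

\begin{proof}
Condition on $V\subset\A$, where $V$ is a set of bounded size. A signed sum has $O(1)$ possible restrictions to $V$. If its support meets $V$, then at most $h-1$ of its elements lie outside $V$. Hence \eqref{eq:mean} and Lemma \ref{lem:lower} give the following, uniformly in $V$:
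\begin{enumerate}
\item[(a)] the conditional expectation of $r_j(n)$ is $O(1)$ for every $n$;
\item[(b)] the conditional expected number of signed sums in $\A$ that meet $V$ and have value in $[-x,x]$ is $O(x^{1-\tau})$.
\end{enumerate}

Now $Y_k(x)$ counts the $k$-tuples of signed sums of type $j$ in $\A$ with a common value in $[-x,x]$. Choosing the value and then the components one at a time, (a) gives $\E Y_k(x)\ll x$.

Tuples with disjoint supports are independent. Condition on one tuple being in $\A$, and let $V$ be the union of its supports. To count the tuples that meet $V$, choose first a component meeting $V$, using (b), and then the others, using (a). Their expected number is $O(x^{1-\tau})$. Thus $\operatorname{Var}Y_k(x)\ll x^{1-\tau}\E Y_k(x)$.
\end{proof}

\begin{lem}\label{lem:pairs}
We have $\E\big(Y_2(x)-Y_1(x)\big)\le2C_2^2\lambda^{2h}x+o(x)$.
\end{lem}

\begin{proof}
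The difference counts the ordered pairs $\alpha\ne\alpha'$ of type $j$ in $\A$ with a common value in $[-x,x]$. By \eqref{eq:mean}, the pairs with disjoint supports contribute at most
$$\sum_{|n|\le x}\big(\E r_j(n)\big)^2\le2C_2^2\lambda^{2h}x+o(x).$$

Suppose that the supports meet. Let $\omega$ be the restriction of $\alpha-\alpha'$ to $\supp\alpha$. Since $\sum|\alpha(a)|=\sum|\alpha'(a)|$ and $\alpha\ne\alpha'$, we have $\omega\ne0$. For a given $\alpha$ there are $O(1)$ possibilities for $\omega$. The part of $\alpha'$ outside $\supp\alpha$ has at most $h-1$ elements and has value $\sigma(\omega)$. By Lemma \ref{lem:lower}, for any $K\ge1$ these pairs contribute
\begin{equation}\label{eq:overlap}
\ll\sum_{\substack{\alpha,\omega\\|\sigma(\alpha)|\le x}}\frac{w(\alpha)}{(1+|\sigma(\omega)|)^{\tau}}\ll K^{-\tau}x+\sum_{\substack{\alpha,\omega\\|\sigma(\alpha)|\le x,\ |\sigma(\omega)|\le K}}w(\alpha).
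\end{equation}

We claim that the last sum is $O_K(x^{1-\tau})$. Write $\supp\alpha=\{a_1,\dots,a_s\}$ and fix the coefficients $z_i=\alpha(a_i)\ne0$ and $y_i=\omega(a_i)$, numbered so that $y_1\ne0$. If $y$ is proportional to $z$, then $\sigma(\alpha)=O(K)$, and the contribution is $O(K)$ by \eqref{eq:mean}.

Otherwise let $J$ be the support of the vector $y_1z-z_1y$. It is nonempty and does not contain $1$. As
$$\sum_{i\in J}(y_1z_i-z_1y_i)a_i=O(x+K),$$
the choices of $(a_i)_{i\in J}$ have total weight $O_K(x^{1-\tau})$ by Lemma \ref{lem:lower}. There are at most $h-1$ indices $i\notin J$, and they have $y_i=y_1z_i/z_1\ne0$. So for each choice of $(a_i)_{i\in J}$, the condition $|\sigma(\omega)|\le K$ leaves total weight $O(K)$ for the other variables, again by Lemma \ref{lem:lower}. This proves the claim.

Since $K$ is arbitrary, \eqref{eq:overlap} is $o(x)$.
\end{proof}

By Lemma \ref{lem:variance}, Chebyshev's inequality and the Borel--Cantelli lemma, almost surely
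$$Y_k(2^m)=\E Y_k(2^m)+o(2^m)$$
for all $j$ and $k$. As $Y_k$ is nondecreasing, this proves ii).

The function $Y_2-Y_1$ is also nondecreasing, so Lemma \ref{lem:pairs} gives $Y_2(x)-Y_1(x)\ll\lambda^{2h}x$ for large $x$. On the other hand,
$$Y_1(x)\ge\binom{\A(x/h)}h\gg\lambda^hx.$$
Both implied constants are independent of $\lambda$. If $\lambda$ is small enough, then for large $x$
$$\sum_{\substack{|n|\le x\\ r_j(n)\ge2}}r_j(n)\le Y_2(x)-Y_1(x)\le\epsilon Y_1(x),$$
which is iii). \qed

\section{Proof of Lemma \ref{lem:fourier}}\label{sec:fourier}

We return to the notation of \S\ref{sec:construction} and choose $\theta$ uniformly at random in $[0,\frac1{2h}]^M$. Define
$$\Phi(\zeta)=\frac1M\sum_{u=1}^Me(d_u\zeta),\qquad P_t(\zeta)=\prod_{0\le i<t}|\Phi(\zeta/R^i)|^p.$$
The independence of the digits gives, for $T=T_k$,
\begin{equation}\label{eq:product}
|\widehat{\mu_k}(\zeta/R^k)|^p\le P_T(\zeta)\min(1,R^T/|\zeta|)^p.
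\end{equation}

\subsection{An average over the digits}
Let $\kappa=(h!/M^h)^{p/(2h)}$. Since $p/2=l+\frac14$ and $R=64h^2M^l$, we have
\begin{equation}\label{eq:kappa}
R\kappa\le64h^2\sqrt{h!}\,M^{-1/4}\le\frac12
\end{equation}
when $M$ is large enough.

\begin{lem}\label{lem:average}
If $t\ge1$ and $|\zeta|\ge R^{t-1}$, then $\E P_t(\zeta)\le(2h+1)^M\kappa^t$.
\end{lem}

\begin{proof}
On the torus $(\R/\Z)^M$ put $\psi(\mathbf x)=\big|\frac1M\sum_ue(x_u)\big|^p$. Then
$$P_t(\zeta)=\prod_{0\le i<t}\psi(R^i\mathbf x),\qquad x_u=\zeta R^{1-t}d_u.$$
The $x_u$ are independent, and each is uniform on a real interval of length at least $1/(2h)$. Modulo $1$, each has density at most $2h+1$. So it suffices to prove
\begin{equation}\label{eq:torus}
\int_{(\R/\Z)^M}\prod_{0\le i<t}\psi(R^i\mathbf x)\ud\mathbf x\le\kappa^t.
\end{equation}

Let $\mathbf v$ be uniform on $\{0,\dots,R-1\}^M$, and expand the $2h$-th power of the modulus of $\sum_ue(x_u+v_u/R)$. As $R>h$, a term survives averaging over $\mathbf v$ only if its $h$ conjugated indices are a permutation of its $h$ unconjugated ones. The average is therefore at most $h!M^h$. By H\"older's inequality, for every $\mathbf x$,
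$$\E_{\mathbf v}\,\psi(\mathbf x+\mathbf v/R)\le\kappa.$$

Replacing $\mathbf x$ by $\mathbf x+\mathbf v/R$ in \eqref{eq:torus} changes only the factor with $i=0$. Averaging over $\mathbf v$, we may bound that factor by $\kappa$. The map $\mathbf x\mapsto R\mathbf x$ preserves the measure on the torus, so \eqref{eq:torus} follows by induction on $t$.
\end{proof}

\subsection{The sum over the scales}
For $t\ge1$ let
$$J_t=\int_{|\zeta|\ge R^{t-1}}P_t(\zeta)\min(1,R^t/|\zeta|)^p\ud\zeta.$$
As $p\ge2$, Lemma \ref{lem:average} and \eqref{eq:kappa} give
$$\E J_t\le4(2h+1)^M(R\kappa)^t\ll2^{-t}.$$
Hence $\sum_tJ_t$ is finite for almost every $\theta$. Fix one such $\theta$.

Let $T=T_k$. We split the integral of \eqref{eq:product} into the range $|\zeta|<1$, the ranges $R^{t-1}\le|\zeta|<R^t$ with $1\le t<T$, and the range $|\zeta|\ge R^{T-1}$. Since $P_T\le P_t\le1$ for $t\le T$, we obtain
$$R^k\int_\R|\widehat{\mu_k}(\xi)|^p\ud\xi\le2+\sum_{t\ge1}J_t.$$
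The right side is finite and independent of $k$, as required. \qed

\end{document}
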